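\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Prf}{\noindent\textit{Proof. }}
\newcommand{\PrfOf}[1]{\noindent\textit{Proof of #1.}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hf}{\mathrm{(H}_{f}\mathrm{)}}

\begin{document}

\title[Haagerup property and weak amenability of $3$-manifold groups]{The Haagerup property and weak amenability\\ of $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fundamental group of every $3$-manifold has the Haagerup property and is weakly amenable with Cowling-Haagerup constant one. This strengthens the theorem of Matthey, Oyono-Oyono and Pitsch on the Baum-Connes Conjecture With Coefficients, and covers the closed graph manifolds whose groups are not virtually special. We also determine exactly which concave growth rates are reached by conditionally negative definite functions on all finitely generated $3$-manifold groups. In particular, the non-amenable ones have equivariant Hilbert compression $1/2$.
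\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Throughout, manifolds are connected, Hausdorff and second countable. By a \emph{$3$-manifold group} we mean the fundamental group of an arbitrary $3$-manifold, which may be non-orientable or non-compact and may have boundary. Let $G$ be a countable discrete group. A function $\psi\colon G\to[0,\infty)$ is \emph{conditionally negative definite} if
$$
\psi(g)=\|g\xi-\xi\|^{2}
$$
for some isometric action of $G$ on a real affine Hilbert space and some point $\xi$. The group has the \emph{Haagerup property}, or is \emph{a-T-menable}, if one such function is proper. Higson and Kasparov~\cite{HK} showed that the assembly map
$$
\mu_{*}^{G,\mathcal A}\colon K_{*}^{G}(\underline{E}G;\mathcal A)\longrightarrow K_{*}(\mathcal A\rtimes_{r}G)
$$
is then bijective for every separable $G$-$C^{*}$-algebra $\mathcal A$. This bijectivity is the \emph{Baum-Connes Conjecture With Coefficients} for $G$. It implies the Novikov Conjecture on the homotopy invariance of the higher signatures coming from $G$.

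There is a companion approximation property. For a function $\varphi$ on $G$, let $\|\varphi\|_{cb}$ be the norm of the Schur multiplier $(g,h)\mapsto\varphi(g^{-1}h)$. The \emph{Cowling-Haagerup constant} $\Lambda(G)\in[1,\infty]$ is the infimum of the numbers $c$ such that the constant function $1$ is a pointwise limit of finitely supported functions with $\|\varphi\|_{cb}\le c$. When it is finite, $G$ is called \emph{weakly amenable}. The equality $\Lambda(G)=1$ says that $C^{*}_{r}G$ has the complete metric approximation property. We refer to \cite{CCJJV} and \cite[Ch.~12]{BO} for both notions.

\medskip

Matthey, Oyono-Oyono and Pitsch~\cite{MOP} proved the Baum-Connes Conjecture With Coefficients for the groups of orientable $3$-manifolds, assuming the Hyperbolization Conjecture, which is now a theorem of Perelman. They use the stability of the conjecture under graphs of groups. Neither approximation property is stable in this way. For instance, if $F_{2}$ is free of finite index in ${\rm SL}_{2}(\bbZ)$, then $\bbZ^{2}\rtimes F_{2}$ is a graph of copies of $\bbZ^{2}$ and has neither property. Whether $3$-manifold groups are a-T-menable is among the questions of~\cite[Section~7.3]{CCJJV}. Our first result answers it.

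\begin{Thm}
\label{thm-1}
Every $3$-manifold group $G$ has the Haagerup property and satisfies $\Lambda(G)=1$.
\end{Thm}

\begin{Rem}
Both conclusions were known for geometric manifolds. They were also known whenever $G$ is virtually special, by \cite{NR} and \cite{GH,Miz}. By the work of Agol, Wise, Liu and Przytycki-Wise \cite{Agol,Wise,Liu,PW1,PW2}, this includes all compact non-positively curved $3$-manifolds; see~\cite{AFW}. The case that, to our knowledge, remained open is that of the closed non-geometric graph manifolds without a metric of non-positive curvature. An example is the mapping torus of a Dehn twist on a closed surface of genus two. Their groups are not virtually special~\cite{Liu}. They were recently shown to be linear \cite{Wise2,WY} and virtually poly-free~\cite{Sun}, but so is $\bbZ^{2}\rtimes F_{2}$.
\end{Rem}

For finitely generated groups we obtain a sharp quantitative statement. Call \emph{gauge} a concave non-decreasing function $f\colon[0,\infty)\to[0,\infty)$. Say that a finitely generated group $G$, with word length $|\cdot|$, has \emph{property $\Hf$} if there are a conditionally negative definite function $\psi$ and a constant $C$ such that
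$$
f(|g|)\le C\big(1+\psi(g)\big)\qquad(g\in G)\,.
$$
The \emph{equivariant Hilbert compression} of $G$ is the supremum of the $\alpha\le 1$ for which such an inequality holds with $|g|^{2\alpha}$ on the left.

\begin{Thm}
\label{thm-2}
Let $f$ be a gauge. All finitely generated $3$-manifold groups have property $\Hf$ if and only if
\begin{equation}
\label{eq-sum}
\sum_{n\ge1}\frac{f(n)}{n^{2}}<\infty\,.
\end{equation}
In particular, every non-amenable finitely generated $3$-manifold group has equivariant Hilbert compression exactly $1/2$.
\end{Thm}

\begin{Rem}
Thus the rate $n/(\log n)^{1+\delta}$ is always reached for $\delta>0$, whereas $n/\log n$ is not. Particular groups may do better: virtually compact special groups reach the rate $n$. For closed non-geometric irreducible manifolds, however, virtual compact specialness forces the manifold to be chargeless \cite{HP,Tid}. So Theorem~\ref{thm-2} goes beyond what cocompact cubulation gives even in non-positive curvature. We do not determine which individual $3$-manifold groups reach the rate $n$.
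\end{Rem}

The Haagerup property passes to finite extensions, which were the obstacle to the non-orientable case in~\cite{MOP}. Their theorem therefore extends as follows.

\begin{Thm}
\label{thm-3}
Let $1=\Gamma_{0}\le\Gamma_{1}\le\ldots\le\Gamma_{n}=\Gamma$ be normal subgroups of a group $\Gamma$ such that each $\Gamma_{i}/\Gamma_{i-1}$ contains a $3$-manifold group with finite index. Then $\Gamma$, and $\Gamma\wr\Phi$ for every finite group $\Phi$, satisfy the Baum-Connes Conjecture With Coefficients, and hence the Novikov Conjecture.
\end{Thm}

\begin{Rem}
We include Theorem~\ref{thm-3} for comparison with~\cite{MOP}. It can also be approached through \cite{Sun} and the permanence results of Nishikawa and Petrosyan \cite[Thm.~4.3]{NP}. The new results are Theorems \ref{thm-1} and~\ref{thm-2}.
\end{Rem}

\begin{Rem}
The proof glues affine Hilbert spaces along the Bass-Serre tree of the torus decomposition, and several of its ingredients have precedents. Affine actions of amalgams were built by Gal~\cite{Gal} and Cave-Dreesen~\cite{CD}, and measured walls were glued over cyclic groups by Carette-Wise-Woodhouse~\cite{CWW}. Quasimorphisms of a Seifert piece that kill the neighbouring fibres were used by Hagen-Russell-Sisto-Spriano~\cite{HRSS}. The kernel in Proposition~\ref{prop-disc} is the classical one behind the Haagerup property of the universal cover of ${\rm SU}(1,1)$; see \cite[Ch.~4]{CCJJV}. Matching the boundary slopes of surfaces in hyperbolic pieces is an idea from \cite{PW2,Tid}, and the surfaces we use are those of Cooper-Futer~\cite{CF}. The necessity of~\eqref{eq-sum} is analogous to an inequality of Austin-Naor-Tessera~\cite{ANT} for the Heisenberg group.
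\end{Rem}

\section{The proofs}

We first prepare some Hilbert space tools, then apply them to the pieces of a torus decomposition, and prove the theorems at the end. Standard facts on $3$-manifolds, including geometrization, are taken from~\cite{AFW}.

The letter $C$ denotes positive constants that may change from line to line. They may depend on the group, the gauge and our auxiliary choices, but not on the points, edges or group elements under consideration. A gauge is subadditive and satisfies $f(t)\le C(1+t)$. Until the proofs of the theorems, $f$ is a fixed gauge satisfying~\eqref{eq-sum}.

\medskip

A conditionally negative definite kernel $k$ on a set $S$ determines an affine Hilbert space, spanned by points $[s]$ with $\|[s]-[s']\|^{2}=k(s,s')$. Any map from $S$ to an affine Hilbert space with these same distances extends uniquely to an affine isometric embedding.

We use two kinds of measures on $(0,1]$, where $\varepsilon\in(0,1]$ will be fixed later:
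$$
d\nu_{\varepsilon}=\mathbf 1_{(0,\varepsilon]}\,\frac{d\theta}{\theta^{2}}\,,\qquad
d\mu_{f}=\sum_{j\ge0}f(2^{j+1})\,2^{j}\,\mathbf 1_{(0,2^{-j}]}\,d\theta\,.
$$
By \eqref{eq-sum}, $\int\theta\,d\mu_{f}=\sum_{j}f(2^{j+1})2^{-j-1}$ is finite. For $\mu=\nu_{\varepsilon}$ or $\mu=\mu_{f}$, put $k_{\mu}(t)=\int|e^{i\theta t}-1|^{2}d\mu(\theta)$. Then
\begin{equation}
\label{eq-k}
k_{\mu}(t)\le Ct^{2}\qquad\mbox{and}\qquad f(|t|)\le C\big(1+k_{\mu}(t)\big)\,.
\end{equation}
The first inequality is clear. For the second, $k_{\nu_{\varepsilon}}(t)=2|t|\int_{0}^{\varepsilon|t|}(1-\cos u)u^{-2}du$ grows linearly, and for $2^{j}\le|t|<2^{j+1}$ the $j$-th summand of $\mu_{f}$ contributes at least $2(1-\sin1)f(|t|)$. If $L$ is a Euclidean line, we write $A_{\mu}(L)$ for the affine Hilbert space of the kernel $k_{\mu}(|s-s'|)$ on $L$.

\medskip

Let $\bbD$ be the unit disc with its hyperbolic metric $d_{\bbD}$, and let $Y=\bbD\times\bbR$. Let $\cG$ be the group of the transformations
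$$
(\zeta,s)\longmapsto\big(g(\zeta),\,s+\arg g'(\zeta)+\tau\big)\,,
$$
where $g\in{\rm Aut}(\bbD)$, $\tau\in\bbR$ and $\arg g'$ is a continuous branch. It is a central extension of ${\rm Aut}(\bbD)$ by the \emph{translations} $T_{\tau}(\zeta,s)=(\zeta,s+\tau)$. If $\tilde a_{i},\tilde b_{i}\in\cG$ lift the standard generators of a closed Fuchsian surface group of genus $p\ge2$, then
\begin{equation}
\label{eq-euler}
\textstyle\prod_{i}[\tilde a_{i},\tilde b_{i}]=T_{\kappa}\,,\qquad\kappa=\pm2\pi(2p-2)\neq0\,,
\end{equation}
by the usual computation of the Euler number of the unit tangent bundle. For $y=(\zeta,s)$ and $y'=(\zeta',s')$, put
$$
\sigma(y,y')=s-s'-2\,{\rm Arg}(1-\zeta\bar\zeta')\,,
$$
where the argument is taken in $(-\pi/2,\pi/2)$.

\begin{Prop}
\label{prop-disc}
The function $\sigma$ is $\cG$-invariant, and the following hold.
\begin{itemize}
\item[(i)] There is a $\cG$-invariant conditionally negative definite kernel $\Psi$ on $Y$ which equals $k_{\mu_{f}}(s-s')$ when $\zeta=\zeta'$, and which satisfies
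$$
\tfrac12k_{\mu_{f}}\big(\sigma(y,y')\big)\le\Psi(y,y')\le C\big(d_{\bbD}(\zeta,\zeta')+|\sigma(y,y')|\big)\,.
$$
\item[(ii)] Let a finitely generated group $\Gamma$ act on $Y$ through $\cG$, with a central element $z$ acting as $T_{\tau}$, $\tau\ne0$. Fix $y\in Y$, and write $\bar g$ for the image of $g$ in $\Gamma/\langle z\rangle$. Then $|g|\le C(|\bar g|+|\sigma(gy,y)|)$ and $|n|\le C|z^{n}|$.
\end{itemize}
\end{Prop}

\Prf
We have $(1-g(\zeta)\overline{g(\zeta')})^{2}=g'(\zeta)\overline{g'(\zeta')}(1-\zeta\bar\zeta')^{2}$. So $\sigma$ is invariant modulo $2\pi$, hence invariant, by continuity from the diagonal.

(i) Put
$$
r(y,y')=\log\frac{|1-\zeta\bar\zeta'|^{2}}{(1-|\zeta|^{2})(1-|\zeta'|^{2})}=2\log\cosh\frac{d_{\bbD}(\zeta,\zeta')}{2}\le d_{\bbD}(\zeta,\zeta')\,.
$$
For $\theta>0$, the invariant kernel
$$
e^{\theta(-r+i\sigma)}=e^{i\theta s}(1-|\zeta|^{2})^{\theta}\cdot e^{-i\theta s'}(1-|\zeta'|^{2})^{\theta}\cdot(1-\zeta\bar\zeta')^{-2\theta}
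$$
is positive definite, because $(1-u)^{-2\theta}$ has non-negative Taylor coefficients. It equals $1$ on the diagonal. Hence $\Psi=2\int(1-e^{-\theta r}\cos\theta\sigma)\,d\mu_{f}(\theta)$ is conditionally negative definite. Its finiteness and the two bounds follow from
$$
\tfrac12(1-\cos\theta\sigma)\le1-e^{-\theta r}\cos\theta\sigma\le\theta(r+|\sigma|)\,.
$$

(ii) Put $q(g)=\sigma(gy,y)$. Since $\sigma$ is invariant and within $\pi$ of $s-s'$, we have $|q(gh)-q(g)-q(h)|\le3\pi$, and so $|q(h)|\le C|h|$. Moreover $q(z^{n}h)=n\tau+q(h)$. Taking $h=1$ gives the second claim. Writing $g=z^{n}h$ with $|h|\le C|\bar g|$ gives the first.
\qed

\medskip

We turn to the gluing procedure. Let a group $G$ act without inversion on a tree $\cT$. Suppose given, $G$-equivariantly, affine Hilbert spaces $E_{v}$ and $E_{e}$ for the vertices and edges, an affine isometric embedding $E_{e}\subseteq E_{v}$ whenever $v$ is an end of $e$, and sets $X_{e}$ with maps $F\colon X_{e}\to E_{e}$. Let $V_{e}$ be the vector space underlying $E_{e}$. For distinct edges $e,e'$ at a vertex $v$, let $p_{ee'}\colon E_{e}\to E_{e'}$ be the orthogonal projection inside $E_{v}$, and let $P_{ee'}\colon V_{e}\to V_{e'}$ be its linear part. Consider two conditions.
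\begin{itemize}
\item[(A)] For distinct adjacent edges $e,e'$ and $x\in X_{e}$, there is $x'\in X_{e'}$ with
$$\|p_{ee'}F(x)-F(x')\|\le C\big(1+{\rm dist}(E_{e},E_{e'})\big)\,.$$
\item[(B)] If $e,e',e''$ are consecutive edges of a geodesic, then $\|P_{e'e''}P_{ee'}\|\le1/2$.
\end{itemize}

\begin{Prop}
\label{prop-glue}
The spaces $E_{v}$ embed compatibly and equivariantly in one affine Hilbert space $E$ with an isometric $G$-action. If \textup{(A)} and \textup{(B)} hold, then $E$ has the following property. Let $e_{0},\ldots,e_{n}$ be the consecutive edges of a geodesic, $x\in X_{e_{0}}$ and $x'\in X_{e_{n}}$. Then there are points $x_{i}\in X_{e_{i}}$, $0\le i\le n$, such that $x_{0}=x$ and, with $x_{n+1}=x'$,
\begin{equation}
\label{eq-chain}
\sum_{i=1}^{n+1}\|F(x_{i})-F(x_{i-1})\|^{2}\le C\big(n+\|F(x)-F(x')\|^{2}\big)\,.
\end{equation}
\end{Prop}

\Prf
Choose a root $v_{0}$. For $w\ne v_{0}$, let $e(w)$ be the edge at $w$ pointing to the root, and decompose orthogonally $E_{w}=E_{e(w)}\times U_{w}$ with $U_{w}$ a Hilbert space. By induction on the distance to the root, all vertex spaces embed in
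$$
E=E_{v_{0}}\times\textstyle\bigoplus_{w\neq v_{0}}U_{w}\,.
$$
Let $p_{e}$ be the projection of $E$ onto $E_{e}$, and let $U$ be the sum of the $U_{w}$ over the vertices separated from the root by $e$. The spaces of these vertices lie in $E_{e}+U$. The other vertex spaces, and $E_{e}$ itself, have zero component in $U$. So if $\xi$ and $\eta$ lie in vertex spaces on opposite sides of $e$, then $\xi-p_{e}\xi$ and $\eta-p_{e}\eta$ are orthogonal, and
\begin{equation}
\label{eq-pyth}
\|\xi-\eta\|^{2}=\|\xi-p_{e}\xi\|^{2}+\|p_{e}\xi-\eta\|^{2}\,.
\end{equation}
Iterating along a geodesic expresses $\|\xi-\eta\|$ through projections inside single vertex spaces, with no reference to the root. Hence $G$ acts isometrically on the union of the $E_{v}$, and so on its closed affine span $E$.

Now put $\xi_{0}=F(x)$, $\xi_{i}=p_{e_{i}}\xi_{i-1}$ for $1\le i\le n$, and $\xi_{n+1}=F(x')$. By \eqref{eq-pyth},
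$$
\textstyle\sum_{i=1}^{n+1}\|\xi_{i}-\xi_{i-1}\|^{2}=\|F(x)-F(x')\|^{2}\,.
$$
Use (A) to choose $x_{1},\ldots,x_{n}$ successively so that $\eta_{i}=p_{e_{i}}F(x_{i-1})-F(x_{i})$ satisfies
$$
\|\eta_{i}\|\le C\big(1+{\rm dist}(E_{e_{i-1}},E_{e_{i}})\big)\le C\big(1+\|\xi_{i}-\xi_{i-1}\|\big)\,.
$$
The errors $\delta_{i}=\xi_{i}-F(x_{i})$ satisfy $\delta_{0}=\delta_{n+1}=0$ and $\delta_{i}=P_{e_{i-1}e_{i}}\delta_{i-1}+\eta_{i}$ for $1\le i\le n$. By (B), $\|\delta_{i}\|\le\sum_{j\le i}2^{-\lfloor(i-j)/2\rfloor}\|\eta_{j}\|$. Young's inequality gives $\sum\|\delta_{i}\|^{2}\le16\sum\|\eta_{j}\|^{2}$. Since $F(x_{i})=\xi_{i}-\delta_{i}$, this proves~\eqref{eq-chain}.
\qed

\medskip

We now describe the geometric situation to which this will be applied. Let $M$ be a closed orientable irreducible $3$-manifold which is not geometric. After passing to a finite cover, each piece of its JSJ-decomposition is either finite-volume hyperbolic or a product $\Sigma\times S^{1}$, with $\Sigma$ orientable of genus at least two. To get such a cover, one first eliminates the Klein bottles, and then uses that $\pi_{1}(M)$ induces the full profinite topology on the groups of the pieces \cite[Thm.~A]{WZ}; see also \cite{AFW,KL}. Along a torus with product pieces on both sides, the two fibres are not parallel.

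Let $G=\pi_{1}(M)$ and let $\cT$ be the Bass-Serre tree, with stabilizers $G_{v}$ and $G_{e}\cong\bbZ^{2}$. We call a vertex \emph{hyperbolic} or \emph{Seifert} according to its piece, and in the second case $z_{v}\in G_{v}$ denotes the fibre. Pick a point on each JSJ-torus. Let $X$ be the preimage of these points in $\widetilde M$, with the distance $d$ coming from a Riemannian metric on $M$. Then $X=\bigsqcup_{e}X_{e}$, and $G_{e}$ acts simply transitively on $X_{e}$. The union $X_{v}$ of the $X_{e}$ over the edges at $v$ consists of finitely many free $G_{v}$-orbits. \emph{All choices below are made for orbit representatives and transported by the group.} There are finitely many orbits, so all constants are uniform.

\medskip

For a Seifert vertex $v$ we define an action of $G_{v}$ on $Y$. Write
$$
G_{v}=\big\langle a_{i},b_{i},\partial_{j}\;\big|\;\textstyle\prod_{i}[a_{i},b_{i}]=\prod_{j}\partial_{j}\big\rangle\times\langle z_{v}\rangle\,.
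$$
If the piece across the $j$-th boundary torus is Seifert, its fibre is $\partial_{j}^{\,m}z_{v}^{-n}$ with $m\ne0$, and we put $u_{j}=n/m$. If there are other indices $j$, we choose rational numbers $u_{j}$ for them so that the sum of all the $u_{j}$ is zero. Call $v$ \emph{charged} if $\sum u_{j}\ne0$. A charged vertex has no hyperbolic neighbour. Define $G_{v}\to\cG$ by $z_{v}\mapsto T_{\tau}$, $\partial_{j}\mapsto T_{\tau u_{j}}$, and
\begin{itemize}
\item[--] $a_{i},b_{i}\mapsto1$ and $\tau=1$, if $v$ is uncharged;
\item[--] $a_{i}\mapsto\tilde a_{i}$, $b_{i}\mapsto\tilde b_{i}$ and $\tau=\kappa/\sum u_{j}$, if $v$ is charged.
\end{itemize}
By \eqref{eq-euler} this is a homomorphism. It maps each edge group at $v$ onto an infinite cyclic group of translations, and it kills the fibres of all Seifert neighbours of $v$.

A \emph{coordinate} of an edge $e$ is a Euclidean line $L$, on which $G_{e}$ acts through an infinite cyclic group of translations, together with an equivariant map $\lambda\colon X_{e}\to L$. The kernel of the action is the \emph{slope} of the coordinate. Two coordinates of equal slope are identified by a unique similarity compatible with the maps $\lambda$. If $v$ is a Seifert end of $e$, the translation action just defined gives a coordinate of $e$, which we call \emph{vertical at $v$}. We give each edge two coordinates $(L^{1}_{e},\lambda^{1})$ and $(L^{2}_{e},\lambda^{2})$, of distinct slopes, as follows.
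\begin{itemize}
\item[--] If both ends are Seifert, take the two vertical coordinates.
\item[--] If exactly one end $v$ is Seifert, take the vertical coordinate and any coordinate of slope $\langle z_{v}\rangle$.
\item[--] If both ends are hyperbolic, take any two coordinates of distinct slopes.
\end{itemize}
Seen from a Seifert end $v$, one coordinate is vertical, and the other has slope $\langle z_{v}\rangle$ and is called \emph{horizontal at $v$}. Between two Seifert vertices, the coordinate which is vertical at one end is horizontal at the other.

Let $\mu^{j}=\mu_{f}$ if $L^{j}_{e}$ is vertical at a charged vertex, and $\mu^{j}=\nu_{\varepsilon}$ otherwise. In particular, only $\nu_{\varepsilon}$ occurs on the edges at a hyperbolic vertex. Put
$$
E_{e}=A_{\mu^{1}}(L^{1}_{e})\times A_{\mu^{2}}(L^{2}_{e})\,,\qquad F(x)=\big([\lambda^{1}(x)],[\lambda^{2}(x)]\big)\,.
$$

\medskip

The vertex spaces will come from hyperbolic geometry. For $v$ hyperbolic, $G_{v}$ acts as a non-uniform lattice on $\bbH_{v}=\bbH^{3}$. For $v$ Seifert, we choose a complete finite-area hyperbolic metric on the interior of $\Sigma$, so that $G_{v}/\langle z_{v}\rangle$ acts as a non-uniform lattice on $\bbH_{v}=\bbH^{2}$. In both cases we identify the edges at $v$ with the parabolic points in $\partial\bbH_{v}$.

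A \emph{wall} is a lift to $\bbH^{2}$ of a simple closed geodesic, or a lift to $\bbH^{3}$ of an immersed orientable quasi-Fuchsian surface. The lifts of a given curve or surface are indexed by the cosets of its group, and they are called \emph{closed} or \emph{cusped} as the curve or surface is. The limit set $\Lambda_{\omega}$ of a wall $\omega$ cuts $\partial\bbH_{v}$ into two components. We select one of them, $D_{\omega}$, equivariantly. Let $K_{\omega}$ be the convex hull of $\Lambda_{\omega}$, and let $H_{\omega}$ be the union of the open half-spaces whose open ideal boundary lies in $D_{\omega}$. This is one of the two components of $\bbH_{v}\smallsetminus K_{\omega}$.

We use two results of Cooper and Futer \cite[Thms.~1.1 and 1.2]{CF} on a cusped finite-volume hyperbolic $3$-manifold.
\begin{itemize}
\item[(CF1)] Any two planes at positive distance in $\bbH^{3}$ are separated by an embedded lift of a closed immersed quasi-Fuchsian surface.
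\item[(CF2)] For each slope on each cusp, there is an immersed cusped quasi-Fuchsian surface all of whose peripheral curves are non-zero multiples of that slope on that cusp.
\end{itemize}
At a hyperbolic vertex $v$, choose a surface as in (CF2) for each cusp and each of its two coordinate slopes. Let $\Omega$ be the set of their lifts. For an edge $e$ at $v$, let $\Omega_{e}=\Omega_{e}^{1}\sqcup\Omega_{e}^{2}$ be the set of those walls whose group has $e$ as a parabolic point, sorted by slope. A quasi-Fuchsian convex core is the union of a compact set and finitely many cusp ends. So the hulls $K_{\omega}$, $\omega\in\Omega$, are locally finite, and a sufficiently small horoball at $e$ meets only those with $\omega\in\Omega_{e}$.

At every vertex, fix an invariant family of closed horoballs $B_{e}$, at mutual distances at least $1$, and that small if the vertex is hyperbolic. Let $O_{e}=\partial B_{e}$, with its Euclidean metric. Fix an equivariant map $X_{v}\to\bbH_{v}$, $x\mapsto\bar x$, sending each $X_{e}$ into $O_{e}$. For an edge $c$ at $v$, the \emph{chart at $c$} is the upper half-space model in which $c=\infty$ and $O_{c}$ has height $1$. In this chart all the other horoballs have Euclidean diameter at most $1$. Let $t_{c}$ be the vertical projection of $(\bbH_{v}\cup\partial\bbH_{v})\smallsetminus\{c\}$ to $O_{c}$. For $x\in X_{e}$, put
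$$
t_{e}(x)=\bar x\,,\qquad t_{c}(x)=t_{c}(e)\quad(c\ne e)\,.
$$

Let $e\ne e'$ be edges at $v$ and let $\gamma$ be the geodesic from $e$ to $e'$. Let $c_{0}=e,c_{1},\ldots,c_{k}=e'$ be the centres of the horoballs that $\gamma$ meets, and let $\rho=\rho(e,e')$ be the length of $\gamma$ outside them. Note that $k\le\rho$. For $e=e'$, put $k=\rho=0$ and $c_{0}=e$. For $x\in X_{e}$ and $x'\in X_{e'}$, put
$$
\ell_{i}=|t_{c_{i}}(x)-t_{c_{i}}(x')|\qquad(0\le i\le k)\,.
$$
One can go from $\bar x$ to $\bar x'$ along the part of $\gamma$ outside the horoballs and along one segment of length at most $\ell_{i}$ in each $O_{c_{i}}$. The lattice acts cocompactly on the complement of the open horoballs. So, for $v$ hyperbolic,
\begin{equation}
\label{eq-dist-h}
d(x,x')\le C\big(1+\rho+\textstyle\sum_{i}\ell_{i}\big)\,.
\end{equation}

For $v$ Seifert, there are points $\zeta_{e}\in\bbD$, depending equivariantly on $e$, with
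\begin{equation}
\label{eq-zeta}
d_{\bbD}(\zeta_{e},\zeta_{e'})\le C\rho(e,e')\,.
\end{equation}
If $v$ is uncharged, take $\zeta_{e}=0$. If $v$ is charged, the homomorphism from $\pi_{1}(\Sigma)$ to the closed surface group kills the $\partial_{j}$, so it is induced by a smooth map that is constant on each cusp neighbourhood. Its lift $\bbH_{v}\to\bbD$ is Lipschitz, and we let $\zeta_{e}$ be its value on $B_{e}$. Choose an equivariant map $y\colon X_{v}\to Y$ with $y(X_{e})\subset\{\zeta_{e}\}\times\bbR$. It identifies this line isometrically with the vertical coordinate of $e$. The path above bounds the word distance in $G_{v}/\langle z_{v}\rangle$. Since $X_{v}$ has finitely many orbits and $\sigma$ is additive up to $3\pi$, Proposition~\ref{prop-disc}\,(ii) gives
\begin{equation}
\label{eq-dist-s}
d(x,x')\le C\big(1+\rho+\textstyle\sum_{i}\ell_{i}+|\sigma(y(x),y(x'))|\big)\,.
\end{equation}

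The term $\rho$ in these estimates is controlled by closed walls.

\begin{Prop}
\label{prop-closed}
At each vertex there are finitely many orbits of closed walls such that the number $N(e,e')$ of those whose limit set separates $e$ from $e'$ is finite and satisfies $\rho(e,e')\le CN(e,e')$.
\end{Prop}

\Prf
Any two distinct points of $\partial\bbH_{v}$ are separated by the limit set of some closed wall. In dimension three, apply (CF1) to planes bounded by small circles around the two points. In dimension two, take simple closed geodesics cutting the surface into discs and once-punctured discs; every complete geodesic crosses one of them transversally.

Separation is an open condition. So there are finitely many compact sets $U_{j}$ of unit tangent vectors, whose translates cover all unit vectors based outside the open horoballs, and closed walls $\omega_{j}$ such that $\Lambda_{\omega_{j}}$ separates the ends of every geodesic with initial vector in $U_{j}$. We take the orbits of the $\omega_{j}$. Choose $R$ so that the base points of each $U_{j}$ lie within $R$ of $K_{\omega_{j}}$. By compactness, there is $R'$ such that a geodesic with initial vector in $U_{j}$ is farther than $R$ from $K_{\omega_{j}}$ at all times $|t|>R'$.

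To each point of $\gamma$ outside the horoballs, assign a wall $g\omega_{j}$ such that the tangent vector of $\gamma$ there lies in $gU_{j}$. This wall separates $e$ from $e'$. Two points with the same wall are at most $R'$ apart, so $\rho\le R'N$.

Finally, the hulls of these walls are locally finite and avoid some smaller invariant family of horoballs. Hence their limit sets contain no parabolic point, and only finitely many hulls meet $\gamma$. So $N$ is finite.
\qed

\medskip

The families $\mathbf n(e)=(\mathbf 1_{D_{\omega}}(e))_{\omega}$, indexed by these closed walls, therefore lie in an affine Hilbert space $Z_{v}$ with an isometric $G_{v}$-action, and $\|\mathbf n(e)-\mathbf n(e')\|^{2}=N(e,e')$.

\begin{Prop}
\label{prop-seifert}
Let $v$ be a Seifert vertex. For any $\varepsilon$, the spaces $E_{e}$ of the edges at $v$ embed equivariantly in an affine Hilbert $G_{v}$-space $E_{v}$ so that:
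\begin{itemize}
\item[(i)] for all $x,x'\in X_{v}$,
$$
\rho+\textstyle\sum_{i}f(\ell_{i})+f\big(|\sigma(y(x),y(x'))|\big)\le C\big(1+\|F(x)-F(x')\|^{2}\big)\,;
$$
\item[(ii)] condition \textup{(A)} holds at $v$;
\item[(iii)] for $e\ne e'$, the horizontal summand of $V_{e}$ is orthogonal to $V_{e'}$.
\end{itemize}
\end{Prop}

\Prf
We first show that, for every edge $e$ at $v$ and every $o\in\bbH_{v}$,
\begin{equation}
\label{eq-eis}
\sum_{c\ne e}|t_{c}(e)-t_{c}(o)|^{2}<\infty\,.
\end{equation}
In the chart at $e$, the horoball $B_{c}$ is a disc of diameter $\delta_{c}\le1$ tangent to $\bbR$ at $c$. The map $w\mapsto-\delta_{c}/(w-c)$ passes to the chart at $c$ and sends $e$ to $0$. Thus
$$
|t_{c}(e)-t_{c}(o)|^{2}\le\frac{\delta_{c}^{2}}{|o-c|^{2}}\le C(o)\,\frac{\delta_{c}^{2}}{1+c^{2}}\,.
$$
The discs are disjoint, so by comparing areas the sum of the $\delta_{c}^{2}$ over $c$ in any interval of length one is at most $8/\pi$. This proves \eqref{eq-eis}.

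The horocycle $O_{c}$, with the map $x\mapsto\bar x$, is a coordinate of slope $\langle z_{v}\rangle$. We identify it with the horizontal coordinate of $c$; only finitely many similarity ratios occur. Let $A_{c}$ be the horizontal factor of $E_{c}$, and put
$$
W_{v}=\Big\{(\xi_{c})\in\prod_{c}A_{c}\;\Big|\;\sum_{c}\|\xi_{c}-[t_{c}(o)]\|^{2}<\infty\Big\}\,.
$$
By \eqref{eq-eis} and the first inequality in \eqref{eq-k}, this affine Hilbert space contains every family with $\xi_{c}=[t_{c}(e)]$ for all $c\ne e$. These families form a copy of $A_{e}$. It also follows that $W_{v}$ does not depend on $o$, so $G_{v}$ acts on it isometrically.

Let $A_{v}$ be the affine Hilbert space of $(Y,\Psi)$ if $v$ is charged, and $A_{\nu_{\varepsilon}}(\{0\}\times\bbR)$ if not. In both cases the vertical factor of $E_{e}$ is the closed affine span of $\{\zeta_{e}\}\times\bbR$ in $A_{v}$. Put $E_{v}=A_{v}\times W_{v}\times Z_{v}$, and embed $E_{e}$ with constant third component $\mathbf n(e)$. For $x\in X_{e}$ we get
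$$
F(x)=\big([y(x)],\,([t_{c}(x)])_{c}\,,\,\mathbf n(e)\big)\,.
$$
The first component controls $f(|\sigma|)$, by \eqref{eq-k} and Proposition~\ref{prop-disc}\,(i). The third controls $\rho$, and hence $k$, by Proposition~\ref{prop-closed}. The second controls $\sum f(\ell_{i})$ up to an error $C(k+1)$, by \eqref{eq-k}. This proves (i). Part (iii) holds because the $A_{e}$-component is constant on $E_{e'}$.

For (ii), let $x\in X_{e}$ and take $y'\in\{\zeta_{e'}\}\times\bbR$ with $\sigma(y(x),y')=0$. If $v$ is uncharged, then $y'=y(x)$. If $v$ is charged, Proposition~\ref{prop-disc}\,(i) and \eqref{eq-zeta} give
$$
\|[y(x)]-[y']\|^{2}\le C\rho(e,e')\le CN(e,e')\le C\,{\rm dist}(E_{e},E_{e'})^{2}\,.
$$
The horizontal component of $p_{ee'}F(x)$ is $[t_{e'}(e)]$. Its vertical component is the projection of $[y(x)]$ onto a subspace containing $[y']$. So $p_{ee'}F(x)$ is within $C\,{\rm dist}(E_{e},E_{e'})$ of the point $([y'],[t_{e'}(e)])\in E_{e'}$. This point is within $C$ of $F(X_{e'})$, because $X_{e'}$ maps onto a translate of a lattice in $L^{1}_{e'}\times L^{2}_{e'}$.
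\qed

\begin{Prop}
\label{prop-hyp}
Let $v$ be a hyperbolic vertex. If $\varepsilon$ is small enough, the spaces $E_{e}$ of the edges at $v$ embed equivariantly in an affine Hilbert $G_{v}$-space $E_{v}$ so that:
\begin{itemize}
\item[(i)] $d(x,x')\le C(1+\|F(x)-F(x')\|^{2})$ for all $x,x'\in X_{v}$;
\item[(ii)] condition \textup{(A)} holds at $v$;
\item[(iii)] $\|P_{ee'}\|\le1/2$ for distinct edges $e,e'$ at $v$.
\end{itemize}
\end{Prop}

\Prf
Fix an edge $e$ at $v$ and $j\in\{1,2\}$. Identify $L^{j}_{e}$ isometrically with $\bbR$ so that $\lambda^{j}(X_{e})=a\bbZ$, with $a>0$. Through $x\mapsto\bar x$, extend $\lambda^{j}$ to an affine function on $O_{e}$. The set $\Omega^{j}_{e}$ is a non-empty finite union of $G_{e}$-orbits, whose stabilizers have finite index in the slope. So there is an equivariant map $u\colon\Omega^{j}_{e}\to a\bbZ$, and all its fibres have the same finite cardinality $m$.

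For $\omega\in\Omega_{e}^{j}$, the curve $t_{e}(\Lambda_{\omega}\smallsetminus\{e\})$ is a properly embedded line in $O_{e}$, invariant under a non-trivial translation in the slope. For a uniform $R$, it therefore lies in the \emph{strip}
$$
S_{\omega}=\{|\lambda^{j}-u(\omega)|\le R\}\subset O_{e}
$$
and separates the two complementary half-planes. In the chart at $e$, the function $\mathbf 1_{H_{\omega}}$ equals $1$ at all points projecting to one of these half-planes and $0$ at all points projecting to the other. Put $s_{\omega}=1$ if the first half-plane is the one where $\lambda^{j}$ is large, and $s_{\omega}=-1$ otherwise.

Give the weight $\pi a/m$ to all lifts of the surface chosen for this cusp and this slope. This is consistent, since by (CF2) each surface belongs to just one cusp and one slope. Let $\ell^{2}(\Omega)$ be the weighted space. By local finiteness, any two of the families $\chi(p)=(\mathbf 1_{H_{\omega}}(p))_{\omega\in\Omega}$, $p\in\bbH_{v}$, differ in finitely many places. So $G_{v}$ acts on $W_{v}=\chi(p)+\ell^{2}(\Omega)$. We put $E_{v}=W_{v}\times Z_{v}$. Nothing so far depends on $\varepsilon$.

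To embed $E_{e}$, we smooth the step function. Put
$$
h(t)=\frac12+\int_{0}^{t}\frac{\sin\varepsilon s}{\pi s}\,ds\,,\qquad
\beta^{j}(t)=\Big(h\big(s_{\omega}(t-u(\omega))\big)\Big)_{\omega\in\Omega^{j}_{e}}\,.
$$
Then $h(-t)=1-h(t)$ and $|h(t)-\mathbf 1_{t>0}|\le C(\varepsilon)/(1+|t|)$. Assume that $a\varepsilon<\pi$. If $\phi\in L^{2}(\bbR)$ has Fourier transform supported in $[-\varepsilon,\varepsilon]$, then Parseval's formula for Fourier series and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq-sample}
a\sum_{n\in\bbZ}|\phi(an)|^{2}=\|\phi\|_{2}^{2}\,,\qquad\|\phi\|_{\infty}^{2}\le\frac{\varepsilon}{\pi}\|\phi\|_{2}^{2}\,.
\end{equation}
This applies to $\phi=h(t-\cdot)-h(t'-\cdot)$, whose Fourier transform has modulus $|e^{i\theta t}-e^{i\theta t'}|/|\theta|$ on $[-\varepsilon,\varepsilon]$. We obtain
$$
\|\beta^{j}(t)-\beta^{j}(t')\|^{2}=\pi\|\phi\|_{2}^{2}=k_{\nu_{\varepsilon}}(t-t')\,.
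$$
So there is a $G_{e}$-equivariant isometric embedding $E_{e}\to E_{v}$, given by $\beta^{j}$ on $\Omega^{j}_{e}$, by the constant value of $\mathbf 1_{H_{\omega}}$ on $B_{e}$ for $\omega\notin\Omega_{e}$, and by $\mathbf n(e)$ in $Z_{v}$. It satisfies $V_{e}\subset\ell^{2}(\Omega_{e})$. By the decay of $h(t)-\mathbf 1_{t>0}$,
\begin{equation}
\label{eq-close}
\|F(x)-(\chi(\bar x),\mathbf n(e))\|\le C(\varepsilon)\qquad(x\in X_{e})\,.
\end{equation}

We prove (iii) first. Applying \eqref{eq-sample} to linear combinations of the functions $\phi$ above, and passing to the limit, shows that $|\eta_{\omega}|\le\sqrt{\varepsilon}\,\|\eta\|$ for all $\eta\in V_{e}$ and all $\omega$. If $\omega\in\Omega_{e}\cap\Omega_{e'}$, then $t_{e}(e')\in S_{\omega}$, so the total weight of $\Omega_{e}\cap\Omega_{e'}$ is bounded by a constant $C_{0}$ independent of $e$, $e'$ and $\varepsilon$. Hence $|\langle\eta,\eta'\rangle|\le C_{0}\varepsilon\|\eta\|\|\eta'\|$ for $\eta\in V_{e}$ and $\eta'\in V_{e'}$. It suffices to take $C_{0}\varepsilon\le1/2$. From now on, constants may depend on $\varepsilon$.

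For (ii), let $x\in X_{e}$ and choose $x'\in X_{e'}$ with $\bar x'$ within $C$ of $t_{e'}(\bar x)$. Only boundedly many strips in $O_{e'}$ meet the segment between these two points. So $\chi(\bar x)$ and $\chi(\bar x')$ differ in boundedly many places of $\Omega_{e'}$. By \eqref{eq-close}, the projection of $F(x)-F(x')$ to $\ell^{2}(\Omega_{e'})$, and hence to $V_{e'}$, is bounded. The latter projection is $p_{ee'}F(x)-F(x')$.

For (i), fix $i\in\{0,\ldots,k\}$ and work in the chart at $c_{i}$. Let $\Delta,\Delta'\subset O_{c_{i}}$ be the discs of radius $2$ around $t_{c_{i}}(x)$ and $t_{c_{i}}(x')$. They contain the projections of $\bar x$ and $\bar x'$ respectively. Their union also contains $t_{c_{i}}(c_{l})$ for every $l\ne i$. Indeed, $B_{c_{l}}$ has diameter at most $1$ and meets $\gamma$, and a point of $\gamma$ of height at most $1$ is horizontally within $1$ of a finite end of $\gamma$.

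The two slopes are distinct, so at least $\ell_{i}/C-C$ walls of $\Omega_{c_{i}}$ have a strip that misses $\Delta\cup\Delta'$ and separates $\Delta$ from $\Delta'$. At each such wall, $\chi(\bar x)$ and $\chi(\bar x')$ differ. None of these walls has a point $c_{l}$ with $l\neq i$ in its limit set, so no wall is counted for two values of $i$. Therefore
$$
\textstyle\sum_{i}\ell_{i}\le C\big(k+1+\|\chi(\bar x)-\chi(\bar x')\|^{2}\big)\,.
$$
Together with $k\le\rho\le CN(e,e')$, \eqref{eq-dist-h} and \eqref{eq-close}, this gives (i).
\qed

\medskip

We can now prove the theorems, beginning with the quantitative one.

\medskip

\PrfOf{Theorem~\ref{thm-2}}
Suppose first that $f$ satisfies \eqref{eq-sum}. Property $\Hf$ passes to retracts, since they are undistorted. It passes to finite-index overgroups by induction of affine actions, since the induction cocycle changes word lengths by a bounded amount. It also passes to finite free products. Indeed, given functions $\psi_{i}$ on the factors, the sum of $1+\psi_{i}(s)$ over the syllables $s$ of a reduced word is conditionally negative definite~\cite{Boz}, and $f$ is subadditive.

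By Scott's theorem~\cite{Scott}, a finitely generated $3$-manifold group is the group of a compact $3$-manifold. If this manifold has boundary, it is a retract of its double. Taking orientation covers and prime decompositions, we are reduced to $G=\pi_{1}(M)$ with $M$ closed, orientable and prime, and we may replace $M$ by a finite cover. Geometrization leaves four cases.

\smallskip

(1) If $M$ is modelled on $S^{3}$, $S^{2}\times\bbR$, $\bbR^{3}$, Nil or Sol, then $G$ is virtually polycyclic. Infinite polycyclic groups have equivariant Hilbert compression $1$, by Tessera~\cite{Tes}, so $\Hf$ holds.

\smallskip

(2) If $M$ is hyperbolic, take $\psi(g)=d_{\bbH^{3}}(o,go)$. The distance of a real hyperbolic space is a conditionally negative definite kernel~\cite{FH}.

\smallskip

(3) If $M$ is modelled on $\bbH^{2}\times\bbR$ or $\widetilde{\rm SL}_{2}(\bbR)$, we may assume that $G$ is the group
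$$
\Gamma_{p,n}=\big\langle a_{1},b_{1},\ldots,a_{p},b_{p},z\;\big|\;z\mbox{ central},\ \textstyle\prod_{i}[a_{i},b_{i}]=z^{n}\big\rangle
$$
of a circle bundle, with $p\ge2$. It acts on $Y$ through $\cG$, with $z$ a non-trivial translation. For $n\neq0$ use \eqref{eq-euler} and $z\mapsto T_{\kappa/n}$, and for $n=0$ let the $a_{i},b_{i}$ act trivially. The quotient $G/\langle z\rangle$ acts properly and cocompactly on $\bbH^{2}$. By Proposition~\ref{prop-disc} and \eqref{eq-k}, the function $\psi(g)=d_{\bbH^{2}}(o,\bar go)+\Psi(gy,y)$ is as required.

\smallskip

(4) If $M$ is not geometric, use the spaces constructed above, with $\varepsilon$ small enough for all the hyperbolic pieces. Condition (A) holds by Propositions \ref{prop-seifert} and~\ref{prop-hyp}.

To check (B), let $v$ be the common vertex of $e,e'$ and $w$ that of $e',e''$. If $v$ or $w$ is hyperbolic, use Proposition~\ref{prop-hyp}\,(iii). If both are Seifert, Proposition~\ref{prop-seifert}\,(iii) shows that the image of $P_{ee'}$ lies in the summand of $V_{e'}$ which is vertical at $v$. This summand is horizontal at $w$, so $P_{e'e''}$ kills it. Thus Proposition~\ref{prop-glue} applies.

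By \eqref{eq-dist-s} and part (i) of Propositions \ref{prop-seifert} and~\ref{prop-hyp}, any two points $x,x'$ in the same $X_{v}$ satisfy $f(d(x,x'))\le C(1+\|F(x)-F(x')\|^{2})$. Fix $x_{0}\in X_{e_{0}}$, let $n(g)$ be the distance in $\cT$ between the midpoints of $e_{0}$ and $ge_{0}$, and put
\begin{equation}
\label{eq-psi}
\psi(g)=n(g)+\|F(gx_{0})-F(x_{0})\|^{2}\,.
\end{equation}
Both terms are conditionally negative definite. Along the chain \eqref{eq-chain} from $x_{0}$ to $gx_{0}$, subadditivity gives
$$
f\big(d(x_{0},gx_{0})\big)\le\sum_{i}f\big(d(x_{i-1},x_{i})\big)\le C\big(1+\psi(g)\big)\,.
$$
Since $M$ is closed, $|g|\le C(1+d(x_{0},gx_{0}))$. So $G$ has $\Hf$.

\smallskip

For the converse, we show that every conditionally negative definite function $\psi$ on $\Gamma_{2,1}$ satisfies
\begin{equation}
\label{eq-nec}
\sum_{n\ge1}\frac{\psi(z^{n})}{n^{2}}<\infty\,.
\end{equation}
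Since $n\le C|z^{n}|$ by Proposition~\ref{prop-disc}\,(ii), property $\Hf$ for this one group then forces~\eqref{eq-sum}.

For $t>0$, Schoenberg's theorem gives a unitary representation $U$ and a unit vector $\xi$ with $\langle U_{g}\xi,\xi\rangle=e^{-t\psi(g)}$. In particular $\|U_{g}\xi-\xi\|^{2}\le2t\psi(g)$. The operator $J={\rm sign}({\rm Im}\,U_{z})$ is a self-adjoint contraction commuting with $U$. The function $q(g)={\rm Im}\langle JU_{g}\xi,\xi\rangle$ satisfies $q(g^{-1})=-q(g)$ and
$$
|q(gh)-q(g)-q(h)|=\big|{\rm Im}\langle J(U_{g}-1)(U_{h}-1)\xi,\xi\rangle\big|\le2t\sqrt{\psi(g)\psi(h)}\,.
$$
As $z=[a_{1},b_{1}][a_{2},b_{2}]$, it follows that $|q(z)|\le Ct$, with $C$ independent of $t$.

Let $m$ be the spectral measure of $U_{z}$ at $\xi$, viewed on $(-\pi,\pi]$. Then $\int|\sin\theta|\,dm=q(z)\le Ct$ and $\int(1-\cos\theta)\,dm\le t\psi(z)$. Hence $\int|\theta|\,dm\le Ct$. Using $\sum_{n\geq 1}(1-\cos n\theta)/n^{2}\le\pi|\theta|/2$, we get
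$$
\sum_{n\ge1}\frac{1-e^{-t\psi(z^{n})}}{n^{2}}\le Ct\,.
$$
Dividing by $t$ and letting $t\to0$ gives \eqref{eq-nec}, by Fatou's lemma.

\smallskip

Finally, the gauges $t^{2\alpha}$ with $\alpha<1/2$ satisfy \eqref{eq-sum}, so the compression is at least $1/2$. By Guentner and Kaminker~\cite{GK}, a group with equivariant compression greater than $1/2$ is amenable.
\qed

\medskip

\PrfOf{Theorem~\ref{thm-1}}
Subgroups of $3$-manifold groups are $3$-manifold groups, by covering theory. Both properties pass to increasing unions, so we may assume that $G$ is finitely generated. The Haagerup property then follows from Theorem~\ref{thm-2} with $f(t)=\sqrt t$. We keep this gauge for the rest of the proof.

The equality $\Lambda=1$ passes to subgroups and to finite-index overgroups, and to free products by Ricard and Xu~\cite{RX}. So the same four cases remain. In case (1) the group is amenable, and case (2) is due to De Canni\`ere and Haagerup~\cite{DH}. In case (4), if there is a hyperbolic piece, then $G$ virtually embeds in a finitely generated right-angled Artin group~\cite{PW2}. Such a group acts properly on a finite-dimensional CAT(0) cube complex, so $\Lambda(G)=1$ by \cite{GH,Miz}.

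In case (3), and in case (4) when all pieces are Seifert, we shall find finitely many $G$-trees with base vertices such that the following holds for the function $\psi$ constructed above.
\begin{itemize}
\item[$(*)$] Let $S_{m}$ be the set of $g\in G$ that move each base vertex by at most $m$. Then $\sum_{g\in S_{m}}e^{-t\psi(g)}<\infty$ for all $m$ and all $t>0$.
\end{itemize}
This suffices. By Bo\.zejko and Picardello~\cite{BP} (see also \cite[Section~12.3]{BO}), there are finitely supported functions $u_{l}$ on the non-negative integers, tending pointwise to $1$, such that the Schur multiplier $u_{l}\circ{\rm dist}$ has norm at most $1+1/l$ on any tree. Let $\varphi_{l}(g)$ be the product, over our trees, of $u_{l}$ applied to the displacement of the base vertex by $g$. The function $e^{-\psi/l}$ is positive definite and has $cb$-norm $1$. So the functions $e^{-\psi/l}\varphi_{l}$ tend pointwise to $1$, and their $cb$-norms tend to $1$. By $(*)$ they lie in $\ell^{1}(G)$. Since $\|\cdot\|_{cb}\le\|\cdot\|_{1}$, truncating them shows that $\Lambda(G)=1$.

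In case (3), take the trees dual to the curves of a finite filling system of simple closed geodesics on the base surface. The group $G/\langle z\rangle$ acts properly on their product, so $S_{m}$ is a finite union of cosets of $\langle z\rangle$. Now $(*)$ follows from $\Hf$ and $|n|\le C|z^{n}|$.

In case (4), each of the finitely many simple closed geodesics $\alpha$ from Proposition~\ref{prop-closed} gives an incompressible torus $\alpha\times S^{1}$ in $M$. Take the trees dual to these tori, based at the regions containing $x_{0}$, together with $\cT$, based at an end of $e_{0}$. Since $\sqrt{|g|}\le C(1+\psi(g))$, it is enough to show that the number of $g\in S_{m}$ with $|g|\le R$ is bounded by a polynomial in $R$. We take $R\ge2$, and constants may now depend on $m$.

For such a $g$, consider the chain $x_{0},\ldots,x_{n+1}=gx_{0}$ of Proposition~\ref{prop-glue}. We have $n\le C$. We also have $N(e_{i-1},e_{i})\le C$, because each wall counted by this number gives a lift of one of our tori separating $x_{0}$ from $gx_{0}$. Since $\sqrt\psi$ is subadditive, $\psi(g)\le CR^{2}$. So \eqref{eq-chain} and \eqref{eq-psi} give $\|F(x_{i})-F(x_{i-1})\|^{2}\le CR^{2}$.

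Suppose that $x=x_{i-1}$ is known, and let us count the possibilities for $x'=x_{i}$. There are two choices for a vertex $v$ with $x,x'\in X_{v}$. At this vertex $k\le\rho\le C$, and Proposition~\ref{prop-seifert}\,(i) bounds each $\ell_{j}$ and $|\sigma(y(x),y(x'))|$ by $CR^{4}$. The ends of a horocyclic arc of length $\ell$ are at most $2\log(1+\ell)$ apart, so
$$
d_{\bbH^{2}}(\bar x,\bar x')\le\rho+2\sum_{j=0}^{k}\log(1+\ell_{j})\le C\log R\,.
$$
The points $\bar x'$ lie in finitely many orbits of a Fuchsian group, which leaves at most $CR^{C}$ choices for $\bar x'$. The points of $X_{v}$ over a given $\bar x'$ form one $\langle z_{v}\rangle$-orbit, along which $\sigma(y(x),y(\cdot))$ runs through an arithmetic progression with non-zero step. This leaves at most $CR^{4}$ choices for $x'$.

Thus there are polynomially many choices at each of boundedly many steps. As $gx_{0}$ determines $g$, this proves $(*)$.
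\qed

\medskip

\PrfOf{Theorem~\ref{thm-3}}
The Haagerup property passes to finite direct products and to finite-index overgroups \cite[Ch.~6]{CCJJV}. By Theorem~\ref{thm-1}, both $\Gamma$ and $\Gamma\wr\Phi$ therefore have a finite chain of normal subgroups with a-T-menable successive quotients. For the wreath product, use the subgroups $\Gamma_{i}^{\Phi}$.

We show that any group $H$ with such a chain satisfies the Baum-Connes Conjecture With Coefficients, by induction on the length of the chain. Let $H_{1}$ be its first non-trivial term. The conjecture holds for $H/H_{1}$ by induction. The preimage in $H$ of a finite subgroup of $H/H_{1}$ is a-T-menable, so the conjecture holds for it by~\cite{HK}. By the extension theorem of Oyono-Oyono~\cite{Oyono}, these two facts imply the conjecture for $H$.
\qed

\end{document}
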